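\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\be}{\mathbf e}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ztopl}{Z_{\operatorname{top},0}(f,s)}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Poles of maximal order and vanishing tori]
{On poles of maximal order, vanishing tori and roots of $b$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the local topological zeta function of a holomorphic germ in $n$
variables has a pole of order $n$, necessarily of the form $-1/N$. A theorem
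of Melle-Hern\'andez, Torrelli and Veys states that $\exp(-2\pi i/N)$ is then
a monodromy eigenvalue in top weight, and adds that the same holds for all
$\exp(-2\pi ij/N)$. We obtain the first assertion by restricting cohomology
classes to the Milnor fibre of a single monomial. The same restriction map
proves the additional assertion unless $n\ge3$ and both $N$ and $j$ are even,
and we show that in each of these remaining cases the assertion is false.
The eigenvalues we obtain come with roots of multiplicity $n$ of the
Bernstein-Sato polynomial, whether or not the singularity is isolated.
\end{abstract}

\maketitle

\section*{Introduction}

\para{0.1.}
Let $f:(\bC^n,0)\to(\bC,0)$ be a non-zero holomorphic germ. Take an embedded
resolution $\pi:Y\to B$ of $f^{-1}\{0\}$ over a small ball, which is an
isomorphism where $f\neq0$. With $dx=dx_1\wedge\dots\wedge dx_n$, write
$$
\operatorname{div}(f\circ\pi)=\sum_{i\in J}N_iE_i,\qquad
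\operatorname{div}(\pi^*dx)=\sum_{i\in J}(\nu_i-1)E_i .
$$
We may assume that every $E_i$ meets $\pi^{-1}\{0\}$. The log canonical
threshold is then $c_0(f)=\min_i\nu_i/N_i$. Let $E_I^\circ$ be the set of
points which lie on $E_i$ exactly for $i\in I$. The \emph{local topological
zeta function}
$$
\ztopl=\sum_{I\subset J}\chi(E_I^\circ\cap\pi^{-1}\{0\})
\prod_{i\in I}\frac1{\nu_i+N_is}
$$
is independent of $\pi$, by Denef and Loeser \cite{DL}.

Call $P\in\pi^{-1}\{0\}$ a \emph{corner of ratio $c$} if it lies on $n$ of the
$E_i$, all with $\nu_i/N_i=c$. Only these points contribute to the coefficient
of $(s+c)^{-n}$, and each contributes a positive number. Hence $-c$ is a pole
of order $n$ if and only if there is a corner of ratio $c$.

\para{0.2.}
The conjectures of Igusa, Denef and Loeser predict that such a pole is visible
in the monodromy of the Milnor fibre $F_{f,0}$ and in the Bernstein-Sato
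polynomial $b_{f,0}(s)$. Put $\be(\alpha)=\exp(2\pi i\alpha)$. Let $W$ be the
weight filtration, and let a subscript $\lambda$ indicate the
$\lambda$-eigenspace of the semisimple part of the monodromy.

The main theorem of Melle-Hern\'andez, Torrelli and Veys
\cite[Theorem 2]{MTV} assumes that $-c_0(f)$ is a pole of order $n$, so that
$c_0(f)=1/N$ for an integer $N$ by \cite{LV}. Its principal assertion is the
case $j=1$ of
\begin{equation}\label{eq:W}
\Gr^W_{2n-2}H^{n-1}(F_{f,0},\bC)_{\be(-j/N)}\neq0 ,
\end{equation}
and its last clause claims \eqref{eq:W} for all $1\le j\le N$. For isolated
singularities, \cite[Theorem 1]{MTV} deduces for the same $j$ that
\begin{equation}\label{eq:b}
(s+j/N)^n\ \text{ divides }\ b_{f,0}(s).
\end{equation}
We give a short proof of the following statement.

\begin{thm}\label{main}
Let $s_0$ be a pole of order $n$ of $\ztopl$. Then $s_0=-c_0(f)=-1/N$ for an
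integer $N\ge1$. Let $1\le j\le N$; if $n\geq3$ and $N$ is even, suppose that
$j$ is odd. Then \eqref{eq:W} and \eqref{eq:b} hold.
\end{thm}

Neither $s_0=-c_0(f)$ nor isolatedness is assumed. On the other hand, there is
a parity condition which does not appear in \cite{MTV}. It cannot be removed:
the last clauses of Theorems 1 and 2 of \cite{MTV} are false as stated, and
\eqref{eq:W} has a counterexample for every triple $(n,N,j)$ that we exclude.

\begin{thm}\label{sharp}
Put $g=z(x^2-y^2z)^2$.
\begin{enumerate}
\item[(a)] Let $n\ge3$, $N=2k$ and $f=(g\,x_4^2\cdots x_n^2)^k$. Then $-1/N$
is a pole of order $n$ of $\ztopl$, but
$H^{n-1}(F_{f,0},\bC)_{\be(-j/N)}=0$ for all even $j$.
\item[(b)] The germ $f=g+xz^4+y^{11}$ has an isolated singularity, and $-1/2$
is a pole of order $3$ of $\ztopl$. The monodromy on $H^2(F_{f,0},\bC)$ has a
Jordan block of size $3$ but does not have the eigenvalue $1$, and $-1$ is a
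simple root of $b_{f,0}(s)$.
\end{enumerate}
\end{thm}

For the clause in question, \cite{MTV} refers to a remark of van Doorn and
Steenbrink \cite{vDS}. Example (b) also contradicts the main theorem of
\cite{vDS} as quoted in \cite[\S1]{Eb}, according to which a Jordan block of
size $n$ forces one of size $n-1$ for the eigenvalue $1$.

\para{0.3.}
Near a corner $P$ the function $f\circ\pi$ is a monomial. Its Milnor fibre
$F_P$ retracts onto $N$ disjoint tori, and $H^{n-1}(F_P)$ is already pure of
weight $2n-2$. So there is no need to compute the weight filtration of
$F_{f,0}$: it suffices to find a class which survives restriction to $F_P$.
For $j=1$ the class of $dx/df$ does. This argument (2.1 and 2.2) replaces the
semistable reduction, the relative logarithmic de Rham complex, Deligne's
theorem on logarithmic forms and the residue description of $\Gr^W_{2n-2}$
used in \cite{MTV}. From Hodge theory it needs only functoriality and the case
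of a monomial.

For the other $j$ we also use the standard description of the first Hodge
piece of nearby cycles. Assertion \eqref{eq:b} then follows from an
integration by parts, in place of Varchenko's theorem on Jordan blocks.

\para{0.4.}
Several ingredients have appeared before. The closest work is that of Esterov
\cite[\S1.1]{Es}, who, following ideas of Leray and Malgrange, integrates
$dx/df$ over the same tori to show that $\be(s_0)$ is an eigenvalue. Our
Lemma~\ref{period} is that computation with a numerator; what we add to it is
the conclusion about weights and the converse, Lemma~\ref{converse}. A related
residue argument is due to Tan \cite{Ta}. Lemma~\ref{gcd} is the result of
Laeremans and Veys \cite{LV}, and the use of complex conjugation comes from
\cite{vDS} and \cite{MTV}.

The equality $s_0=-c_0(f)$ was proved for regular functions by Nicaise and Xu
\cite{NX}, who settled a conjecture of Veys by means of the minimal model
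program. Here it is a by-product of Lemma~\ref{converse}. The multiplicity of
the root $-c_0(f)$ is known for arbitrary singularities, see \cite{AM} and the
introduction of \cite{DLY}; this covers \eqref{eq:b} for $j=1$. Our
integration by parts follows \cite[Theorem 10.6]{Ko} and \cite{ELSV}. Finally,
the special role of the number $2$ has a parallel in the $1$- and
$2$-complements of \cite{FFMP}.

\section{Preliminaries}

\para{1.1. Monodromy and restriction.}
We take for $\pi$ a composition of blow-ups whose centres are smooth, lie over
$f^{-1}\{0\}$, and have normal crossings with the exceptional divisor. Let
$M=\psi_{f\circ\pi}\bQ^H_Y[n]$ be Saito's mixed Hodge module of nearby cycles
on $Y$, with the action of the semisimple part $T_s$ of the monodromy. Nearby
cycles commute with projective direct images \cite[2.14]{Sa2}, so
$\pi_*M=\psi_f\bQ^H_B[n]$.

For $P\in\pi^{-1}\{0\}$ let $F_P$ be the Milnor fibre of $f\circ\pi$ at $P$,
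which $\pi$ embeds in $F_{f,0}$. If $i_P$ and $i_0$ denote the inclusions of
the two points, the canonical mixed Hodge structures are
$$
H^{n-1}(F_P)=H^0i_P^*M,\qquad H^{n-1}(F_{f,0})=H^0i_0^*\pi_*M ,
$$
see \cite[(5.1.1)]{BS}. The adjunction morphism
$$
\sigma:M\longrightarrow i_{P*}H^{n-1}(F_P)
$$
is surjective, as for any perverse sheaf \cite[1.4.17]{BBD}. Applying
$H^0i_0^*\pi_*$ to it gives the restriction map
$$
\rho:H^{n-1}(F_{f,0})\longrightarrow H^{n-1}(F_P).
$$
Thus \emph{$\rho$ is a morphism of rational mixed Hodge structures commuting
with $T_s$}. Since $f\circ\pi$ has normal crossings, \emph{the target of
$\rho$ is pure of type $(n-1,n-1)$}. This is classical; a justification is
recalled at the end of 1.2.

\para{1.2. The first Hodge piece.}
We use right $\mathcal D$-modules, with the Hodge filtration indexed as in
\cite{BS}, so that $F^p=F_{-p}$. For rational $\alpha\in(0,1]$ and a mixed
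Hodge module $M'$ with an action of $T_s$, let $\Phi_\alpha M'$ be the
$\be(-\alpha)$-eigenspace of the coherent sheaf $F_{1-n}M'$. Put
$$
\cL_\alpha=\omega_Y\Big(-\sum_i(\lceil\alpha N_i\rceil-1)E_i\Big)
\ \supset\
\cL'_\alpha=\omega_Y\Big(-\sum_i\lfloor\alpha N_i\rfloor E_i\Big).
$$
The following facts hold for every $f$.
\begin{enumerate}
\item[(A)] The functor $\Phi_\alpha$ is exact, and
$\Phi_\alpha H^0\pi_*M'=\pi_*\Phi_\alpha M'$ naturally in $M'$ whenever
$F_{-n}M'=0$. This is the strictness of morphisms and of projective direct
images \cite{Sa1}, \cite[2.14]{Sa2}; compare \cite[5.5]{BS}.
\item[(B)] We have $F_{-n}M=0$ and $\Phi_\alpha M=\cL_\alpha/\cL'_\alpha$, and
$F_{1-n}M$ generates $M$ over $\mathcal D_Y$. This is the local computation
for a monomial \cite[2.2, 2.3 and (5.5.1)]{BS}.
\item[(C)] We have $R^1\pi_*\cL'_\alpha=0$. This is local vanishing for
multiplier ideals \cite[(1.1.3)]{BS}.
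\end{enumerate}
By (B) and the surjectivity of $\sigma$, the space $H=H^{n-1}(F_P,\bC)$
satisfies $F^nH=0$ and $F^{n-1}H=H$. Hodge symmetry then gives the purity
stated in 1.1.

\section{Monodromy and poles of maximal order}

\para{2.1. The monomial at a corner.}
Let $s_0$ be a pole of order $n$ and fix a corner $P$ of ratio $-s_0$. Number
the components through $P$ as $E_1,\dots,E_n$, and put
$\nu=(\nu_1,\dots,\nu_n)$. For local coordinates $y_1,\dots,y_n$ we abbreviate
$y^\nu=\prod y_i^{\nu_i}$ and $dy/y=\bigwedge dy_i/y_i$.

\begin{lem}\label{gcd}
We have $\gcd(\nu_1,\dots,\nu_n)=1$, and $N:=-1/s_0$ is an integer.
\end{lem}

\begin{proof}
At any point of any stage of the resolution, in coordinates adapted to the
exceptional divisor, $dx$ pulls back to a unit times $y^\mu\,dy/y$. We claim
that $\gcd(\mu)=1$. Initially $\mu=(1,\dots,1)$. Blow up $y_1=\dots=y_k=0$. At
the origin of, say, the first chart, $\mu$ becomes
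$(\mu_1+\dots+\mu_k,\mu_2,\dots,\mu_n)$, which has the same gcd. At any other
point of that chart some coordinate is invertible, and the corresponding entry
becomes $1$. This proves the claim. Now $N\nu_i=N_i$ is an integer for
$i=1,\dots,n$, hence so is $N$.
\end{proof}

After absorbing a unit into $y_1$, we have coordinates at $P$ in which
$$
f\circ\pi=(y^\nu)^N,\qquad \pi^*dx=\text{unit}\cdot y^\nu\,dy/y .
$$
Since $\nu$ is primitive, the fibre $F_P$ over a small $t\ne0$ has $N$
components $\{y^\nu=\tau\}$, indexed by the roots of $\tau^N=t$. They retract
onto the real $(n-1)$-dimensional tori
$$
\gamma(\tau)=\{y^\nu=\tau,\ |y_1|=\dots=|y_n|\}.
$$
Write $dy/y=d\log(y^\nu)\wedge\theta$, with $\theta$ an invariant form on
$(\bC^*)^n$, and orient the tori so that
$\int_{\gamma(\tau)}\theta=(2\pi i)^{n-1}$. The monodromy carries
$\gamma(\tau)$ to $\gamma(\be(1/N)\tau)$. Hence each eigenspace
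$H^{n-1}(F_P,\bC)_{\be(-j/N)}$ is a line, and the component of a class in this
line is detected by its value on the cycle
$$
\Gamma_j=\sum_{\tau^N=t}\tau^{-j}\gamma(\tau).
$$
Define
$$
S=\{\,j\in\bZ\ :\ \rho\neq0\text{ on }H^{n-1}(F_{f,0},\bC)_{\be(-j/N)}\,\}.
$$
This is a union of residue classes modulo $N$. As $\rho$ and $T_s$ are real,
$S=-S$; in particular the sign convention for the monodromy plays no role.
By 1.1, $\rho$ vanishes on $W_{2n-3}$, and by strictness its image is
$\rho(W_{2n-2})$. Therefore
\begin{equation}\label{eq:S}
\text{\eqref{eq:W} holds for every }j\in S.
\end{equation}

\para{2.2. From functions to eigenvalues.}
We say that a germ $h\in\cO_{\bC^n,0}$ has \emph{exponent} $m$ if $h\circ\pi$
is a unit times $(y^\nu)^m$ near $P$. Exponents add under multiplication.

\begin{lem}\label{period}
If $j\geq1$ and some germ $h$ has exponent $j-1$, then $j\in S$.
\end{lem}

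\begin{proof}
The Gelfand-Leray form $h\,dx/df$ is holomorphic of top degree on $F_{f,0}$,
hence closed. Near $P$ we have $\pi^*(h\,dx)=u\cdot(y^\nu)^j\,dy/y$ with
$u(P)\ne0$, and $\pi^*(df/f)=N\,d\log(y^\nu)$. So on $\gamma(\tau)$ the form
equals $\tau^ju\theta/(Nt)$. The tori shrink to $P$ as $t\to0$, whence
$$
t\int_{\Gamma_j}\frac{h\,dx}{df}
=\frac1N\sum_{\tau^N=t}\int_{\gamma(\tau)}u\,\theta
\ \longrightarrow\ (2\pi i)^{n-1}u(P)\neq0 .
$$
Thus the integral over $\Gamma_j$ is non-zero for small $t$.
\end{proof}

Taking $h=1$ gives $1\in S$. In view of \eqref{eq:S}, this already proves the
principal assertion of \cite[Theorem 2]{MTV}.

\para{2.3. From eigenvalues to functions.}
The remaining assertions rest on a converse.

\begin{lem}\label{converse}
If $j\in S$ and $1\le j\le N$, there is a germ $h$ of exponent $j-1$ with
\begin{equation}\label{eq:ord}
\ord_{E_i}(h\circ\pi)+\nu_i\ \ge\ jN_i/N\qquad\text{for all }i\in J .
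\end{equation}
\end{lem}

\begin{proof}
Put $\alpha=j/N$. By 1.1 and 2.1, the sheaf $\Phi_\alpha(i_{P*}H^{n-1}(F_P))$
is the skyscraper $\bC_P$. So by (B), $\Phi_\alpha\sigma$ is an $\cO_Y$-linear
map $\cL_\alpha/\cL'_\alpha\to\bC_P$.

Since $j\in S$, the $\be(-\alpha)$-part of $\pi_*\sigma$ is non-zero. Its
target is the simple $\mathcal D$-module supported at $0$, so it is
surjective. By (C) and (A) respectively, both arrows in
$$
(\pi_*\cL_\alpha)_0\longrightarrow
\big(\pi_*(\cL_\alpha/\cL'_\alpha)\big)_0\longrightarrow\bC
$$
are then surjective. Take a section with non-zero image in $\bC$. It generates
the line bundle $\cL_\alpha$ at $P$. Because
$\pi_*\cL_\alpha\subset\pi_*\omega_Y=\omega_B$, it has the form
$\pi^*(h\,dx)$, and membership in $\cL_\alpha$ is exactly \eqref{eq:ord}.
Finally $(y^\nu)^j\,dy/y$ also generates $\cL_\alpha$ at $P$, so $h$ has
exponent $j-1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}, except for \eqref{eq:b}}]
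Apply Lemma~\ref{converse} to $1\in S$. The resulting $h$ has exponent $0$, so
$h(0)=h(\pi(P))\ne0$. Then \eqref{eq:ord} reads $\nu_i/N_i\ge1/N$ for all $i$,
and hence $c_0(f)=1/N$.

By \eqref{eq:S} it remains to show that $S$ contains the $j$ allowed in the
theorem. This is clear if $N=1$. If $N\ge2$, then $N-1\in S$ because $S=-S$,
and Lemma~\ref{converse} provides $h$ of exponent $N-2$. Lemma~\ref{period},
applied to $h^k$, gives $1+k(N-2)\in S$, that is, $1-2k\in S$, for all
$k\ge0$. So $S$ contains all odd integers, and all integers if $N$ is odd.
This finishes the case $n\geq3$. If $n=1$, apply Lemma~\ref{period} to
$x^{j-1}$.

For $n=2$ we must still produce the even $j$. It suffices to show that
$N\in S$: Lemma~\ref{converse} then provides a germ of exponent $N-1$, whose
powers give $1-k\in S$ for all $k\ge0$. We may assume that $\pi$ blows up the
origin. The boundary of a plumbing neighbourhood of $\pi^{-1}\{0\}$ is a
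$3$-sphere $\Sigma$. It contains the link $K$ of $f$ and the torus
$\bT=\{|y_1|=|y_2|=\varepsilon\}$, which cuts it into two pieces. For either
piece $A$, the map $H_1(\bT,\bZ)\to H_1(A,\bZ)$ is onto by Mayer-Vietoris. If
$A$ missed $K$, the $N$-th root $y^\nu$ of $f\circ\pi$ would therefore extend
to a neighbourhood of $A$, and Stokes' theorem would give
$\int_\bT\pi^*dx/y^\nu=0$. Cauchy's formula shows that this integral is
non-zero. Hence $\bT$ separates $K$, and $[\bT]\ne0$ in
$H_2(\Sigma\setminus K,\bC)$ by Alexander duality. The Wang map
$H_2(\Sigma\setminus K,\bC)\to H_1(F_{f,0},\bC)$ is injective, since
$H_2(F_{f,0},\bC)=0$, and it sends $[\bT]$ to $\pm[\Gamma_0]$. Thus $0\in S$,
or equivalently $N\in S$.
\end{proof}

\para{2.4.}
The statement on perverse sheaves in \cite[Corollary 1]{MTV} can be read off
from the same map. Let $T_u$ be the unipotent part of the monodromy.

\begin{cor}\label{block}
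For $j$ as in Theorem \ref{main} and $\lambda=\be(-j/N)$, the endomorphism
$(\log T_u)^{n-1}$ of the perverse sheaf $\psi_{f,\lambda}\bC_B[n-1]$ is
non-zero.
\end{cor}

\begin{proof}
As $j\in S$, the map $\pi_*\sigma$ exhibits a non-zero quotient of weight
$2n-2$. The weight filtration on nearby cycles is the monodromy filtration
centred at $n-1$ \cite{Sa1}, so $(\log T_u)^{n-1}$ maps $\Gr^W_{2n-2}$
isomorphically onto $\Gr^W_0$.
\end{proof}

\section{Applications to $b$-functions, and examples}

\para{3.1. Roots of multiplicity $n$.}
Near $0$ there is a holomorphic differential operator $Q(s)$, polynomial in
$s$, such that $b_{f,0}(s)f^s=Q(s)f^{s+1}$.

\begin{proof}[\textbf{Proof of \eqref{eq:b}}]
We have seen that $j\in S$. Put $\alpha=j/N$ and take $h$ as in
Lemma~\ref{converse}. Choose a smooth $\varphi\ge0$ with small support and
$\varphi(0)>0$, and consider the Lebesgue integral
$$
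I(s)=\int|f|^{2s}|h|^2\varphi .
$$
Pulling back to $Y$, we see from \eqref{eq:ord} that it converges for
$\Re s>-\alpha$. Near $P$ the pulled back integrand is comparable to
$\prod_i|y_i|^{2N_i(s+\alpha)-2}$. Hence $I(s)\ge C(s+\alpha)^{-n}$, with
$C>0$, as $s$ decreases to $-\alpha$.

The operator $Q(s)$ commutes with antiholomorphic functions. Denoting its
transpose by $Q(s)^*$ and integrating by parts, we get for $\Re s\gg0$
$$
b_{f,0}(s)\,I(s)=\int|f|^{2s}f\,\bar h\;Q(s)^*(h\varphi).
$$
Put $\delta=1/(2N)$. The last integrand is bounded, locally uniformly in $s$,
by a constant times the product of $|h||f|^{\Re s+\delta}$ and
$|f|^{\Re s+1-\delta}$. Both factors are square integrable near $0$ for
$\Re s>-\alpha-\delta$: the first by \eqref{eq:ord}, the second because
$\alpha\le1$ and $c_0(f)=2\delta$. So the right-hand side is holomorphic in
this half-plane, and the identity persists for $\Re s>-\alpha$. It follows
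that $b_{f,0}(s)I(s)$ stays bounded as $s$ decreases to $-\alpha$, and
$b_{f,0}$ vanishes there to order at least $n$.
\end{proof}

If $f$ is a polynomial, a pole of order $n$ of its global topological zeta
function comes from a corner over some point $x$, and $b_{f,x}$ divides $b_f$.
So \eqref{eq:b} holds for the global polynomial $b_f$ as well, for the same
values of $j$; compare \cite[Theorem 4]{MTV}.

\para{3.2. Finding a corner in one chart.}
Let $f$ be a polynomial and $\phi:\bC^n\to\bC^n$ a birational polynomial map
with $\phi(0)=0$. Suppose that
$$
\phi^*dx=\pm y^\nu\,dy/y,\qquad f\circ\phi=(y^\nu)^Nv,\qquad v(0)\ne0,
$$
with $v$ a polynomial. Then $-1/N$ is a pole of order $n$ of $\ztopl$.

Indeed, put $V=\{v\ne0\}$ and $U=\{f\ne0\}$. On $V\cap\phi^{-1}U$ the map
$\phi$ is \'etale and birational, hence an open immersion. Glue $V$ to $U$
along it. The result is separated over $\bC^n$, so it has a Nagata
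compactification over $\bC^n$. The compactification can be resolved without
changing $V\cup U$, where the divisor of $f$ already has simple normal
crossings \cite{Sz}. In this embedded resolution, $0\in V$ is a corner of
ratio $1/N$.

\para{3.3. A non-isolated singularity.}
The substitution $(x,y,z)=(ab,\,b,\,a^2(1-c))$ is birational and gives
$x^2-y^2z=a^2b^2c$. Hence
\begin{equation}\label{eq:chart}
g=(a^3b^2c)^2(1-c),\qquad
dx\wedge dy\wedge dz=-a^3b^2c\;\frac{da}a\wedge\frac{db}b\wedge\frac{dc}c .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}(a)}]
The claim about the pole follows from \eqref{eq:chart} and 3.2, leaving
$x_4,\dots,x_n$ unchanged. Put $w=x_4\cdots x_n$. The polynomial $gw^2$ is
homogeneous for the positive weights $(2,1,2,1,\dots,1)$, so $F_{f,0}$ has the
homotopy type of $k$ disjoint copies of $G=\{gw^2=1\}$.

On $G$ the function $m=1/((x^2-y^2z)w)$ is a square root of $z$. Put
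$\xi_\pm=x\pm my$, so that $\xi_+\xi_-=x^2-y^2z$. Then
$(\xi_+,\xi_-,x_4,\dots,x_n)$ is an isomorphism $G\to(\bC^*)^{n-1}$, with
inverse given by
$$
m=\frac1{\xi_+\xi_-w},\qquad x=\frac{\xi_++\xi_-}2,\qquad
y=\frac{\xi_+-\xi_-}{2m},\qquad z=m^2 .
$$
Consequently $\dim H^{n-1}(F_{f,0},\bC)=k$, which is too small to carry $2k$
distinct eigenvalues. The $k$ eigenvalues $\be(-j/N)$ with $j$ odd occur by
Theorem~\ref{main}, so no other does.
\end{proof}

\para{3.4. An isolated singularity.}
We now perturb $g$ so as to keep a corner while making the link a rational
homology sphere.

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}(b)}]
In the chart \eqref{eq:chart},
$$
f=a^6b^4c^2(1-c)+a^9b(1-c)^4+b^{11}.
$$
Make the unimodular monomial substitution $(a,b,c)=(pq^7r^9,\,pq^6r^8,\,r)$.
Then $a^3b^2c=p^5q^{33}r^{44}$ and
$$
f=(p^5q^{33}r^{44})^2\,\big(1-r+q^3r(1-r)^4+p\big).
$$
By 3.2, $-1/2$ is a pole of order $3$.

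Write $f=f_{10}+y^{11}$, where $f_{10}=g+xz^4$ has degree $10$ for the weights
$(2,1,2)$. Thus $f(t^2x,ty,t^2z)=t^{10}(f_{10}+ty^{11})$. The weighted blow-up
$\widetilde X$ of $X=\{f=0\}$ is the quotient of
$$
\{f_{10}(x,y,z)+ty^{11}=0\}\subset(\bC^3\setminus\{0\})\times\bC
$$
by $\bC^*$, acting with weights $(2,1,2,-1)$. The differential of this
equation vanishes nowhere. Where $y\ne0$, use $\partial/\partial t$; where
$y=0$, use that the binary form $f_{10}(x,0,z)=xz(x^3+z^3)$ has no repeated
factor. Hence $f$ has an isolated singularity at $0$, and $\widetilde X$ has
only quotient singularities.

Identify $\bP(2,1,2)$ with $\bP^2$ by means of $(x:v:z)$, where $v=y^2$. The
exceptional curve of $\widetilde X$ becomes
$$
z\,\big((x^2-vz)^2+xz^3\big)=0 .
$$
The quartic meets the line $z=0$ only at $(0:1:0)$, and $x^2-v$ maps its
affine part $z=1$ isomorphically onto $\bC$. So the exceptional curve is
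homeomorphic to a wedge of two $2$-spheres. Resolving the quotient
singularities replaces points by trees of rational curves. We obtain a
resolution of $(X,0)$ whose exceptional curve has first Betti number $0$.
Since its intersection matrix is negative definite, the link of $(X,0)$ is a
rational homology sphere.

By the Wang sequence, $1$ is then not an eigenvalue of the monodromy on
$H^2(F_{f,0},\bC)$, see \cite[\S8]{Mi}. For an isolated singularity every root
$\beta$ of $b_{f,0}(s)/(s+1)$ yields an eigenvalue $\be(\beta)$ on this space
\cite{Ma}, so $-1$ is a simple root of $b_{f,0}(s)$. Finally,
$\psi_{f,-1}\bC_B[2]$ is the space $H^2(F_{f,0},\bC)_{-1}$ placed at the
origin, and Corollary~\ref{block} gives a Jordan block of size $3$.
\end{proof}

Example (b) has $(n,N,j)=(3,2,2)$. For the other triples excluded from
Theorem~\ref{main} we make no claim about \eqref{eq:b}, nor about \eqref{eq:W}
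within the class of isolated singularities.

\end{document}
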